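# Apparent contours of nonsingular real cubic surfaces from arbitrary centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the apparent contours of nonsingular real cubic surfaces up to equisingular deformation, for all centers of projection off the surface. The reduced contours form 580 classes. Of these, 68 are the generic classes found by Finashin and Kharlamov.

> *Like perspectives, which rightly gazed upon show nothing but confusion, eyed awry distinguish form.*
> W. Shakespeare

## 1. Introduction

### 1.1. The problem and the principal result

Let $X\subset P^3$ be a nonsingular real cubic surface and $\xi\notin X$ a real point. In suitable coordinates $X$ is given by $z^3+pz+q=0$, where $p,q$ are ternary forms of degrees 2 and 3. The projection from $\xi$ is branched along the sextic
$$A:\quad 4p^3+27q^2=0 .$$
If $p=0$, then $A$ is a doubled nonsingular cubic, and there are two deformation classes. In all other cases we call $A$ a *contour*.

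For generic $\xi$ the contour has six cusps. Finashin and Kharlamov [FK] proved that such contours form 68 deformation classes, distinguished by a topological invariant, the ID. We remove the genericity assumption.

**Theorem 1.1.** *Real contours form exactly 580 equisingular deformation classes, distributed as follows.*

| singularities | classes | singularities | classes |
|---|---|---|---|
| $6A_2$ | 68 | $2A_8$ | 18 |
| $A_5+4A_2$ | 123 | $A_{11}+2A_2$ | 44 |
| $2A_5+2A_2$ | 140 | $A_{11}+A_5$ | 31 |
| $3A_5$ | 61 | $A_{14}+A_2$ | 9 |
| $A_8+3A_2$ | 34 | $A_{17}$ | 15 |
| $A_8+A_5+A_2$ | 37 | | |

The classes themselves are described in Theorem 2.3.

### 1.2. Lips and beaks

Two real cusps can merge in two ways: an oval with two cusps shrinks to a point (*lips*), or two cusps meet head on (*beak*). For each generic class we arrange all such collisions in a graph, and the degenerate contours correspond to its subgraphs.

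The real picture no longer determines the class. In the generic class $1\sqcup1\langle3_1\rangle$, for instance, the graph singles out one of the three lips. Contracting it and contracting another one give isotopic but inequivalent curves.

### 1.3. Related results

The classification and the lattices of [FK] are our starting point. The singularities of complex sextics of torus type are known from Oka and Pho [OP]. Itenberg [I] used faces of reflection polyhedra to classify one-nodal real sextics. Degtyarev and Itenberg [DI] proved that simple sextics without real singular points are determined by their real homological type.

Most of our curves have real singular points, and the faces have to be found. For this we use Donaldson's trick, as in [DIK], and the interpretation of walls as exceptional curves due to Alexeev and Nikulin [AN]. For lips and beaks as visual events, see [KST].

### 1.4. Plan of the paper

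Section 2 states the classification, and Section 3 reduces it to arithmetic. Section 4 constructs the graphs, which are computed in Sections 5 and 6. Section 7 treats collisions of imaginary cusps, and Section 8 assembles the proof.

### 1.5. Conventions

Root lattices are negative definite, $U$ is the hyperbolic plane, and $+$ denotes orthogonal sum. The rank of the 2-part $\operatorname{discr}_2$ of a discriminant form is $r_2$, and its quadratic form is $\mathfrak q$. We write $\mathfrak u,\mathfrak v$ for the two even forms on $(\mathbb Z/2)^2$, and $[a,b]=a\langle\frac12\rangle+b\langle-\frac12\rangle$.

Generic classes are named by the codes of [FK]. Here $1_k$ and $1_{-k}$ are ovals with $2k$ outward and inward cusps, $n_1$ stands for $n$ ovals $1_1$, and brackets indicate nesting. The sign $o$ is $-$ if the region $\mathcal A_-=\{4p^3+27q^2\le0\}$ is orientable, and $+$ otherwise. The type, I (dividing) or II, is shown when needed. The number of real cusps is $2\nu$.

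## 2. Contours with an arbitrary center

### 2.1. Singular points

**Lemma 2.1.**
1. *The singular points of a contour are the points $p=q=0$. A point of intersection multiplicity $k$ has type $A_{3k-1}$. We call $k$ its weight.*
2. *If a sextic $4p^3+27q^2=0$ has singularities $\sum A_{3k_i-1}$ with $\sum k_i=6$, then it is a contour.*
3. *A contour determines $(p,q)$ up to $(t^2p,t^3q)$. In particular, a real contour comes from a real pair.*

*Proof.* Over a point with $p\neq0$, the surface $X$ is nonsingular if and only if $A$ is. Over a point with $p=q=0$, it is nonsingular if and only if $dq\ne0$. This excludes common factors of $p$ and $q$ and gives the local equation $y^2=x^{3k}$, proving (1). In (2), a double point of $A$ at $p=q=0$ forces $dq\neq0$, and such points use up the total weight 6.

The ideal $(p,q)=(y,x^k)$ is the sum of the Jacobian ideal of $A$ and the $k$-th power of the maximal ideal. So $A$ determines the scheme $p=q=0$ and the unique conic through it. After rescaling, two presentations of $A$ satisfy $q^2-q'^2=\text{const}\cdot p^3$. If the constant were nonzero, the cubics $q\pm q'$ would be coprime, hence cubes of linear forms, and $q$ would be singular on the conic. This proves (3). ∎

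### 2.2. Splitting

**Lemma 2.2.** *The contours near a given one are the sextics with local equations $\pm y^2=g_i(x)^3$, where $g_i=x^{k_i}+a_{i2}x^{k_i-2}+\dots+a_{ik_i}$. They form a manifold of dimension 15, on which the $a_{ij}$ are part of a coordinate system.*

*Proof.* Sextics induce a simultaneous versal deformation of the singular points whenever the total Tjurina number is less than 20 [PW]. So the sextics described form a manifold of dimension $27-12$, which contains all nearby contours. Pairs $(p,q)$ modulo scaling also form a 15-manifold. It maps injectively, hence openly, into the first one. ∎

A *splitting* of a real contour is a perturbation in which all $g_i$ have simple roots, and these roots are real at the real singular points. Splittings are generic contours. Their class is well defined and invariant under equisingular deformations.

### 2.3. The classification statement

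In Section 4 we attach to each generic class with $\nu\geq1$ a graph $\Sigma$ with an action of a group $\Gamma$. The vertices are the real cusps, and the edges are *lips* $L$ or *beaks* $b$. A set of edges is *admissible* if it contains no cycle and its beaks are pairwise disjoint.

In the tables a word denotes a path, and a word in parentheses a cycle. In these graphs and in $K_{3,3}$, two beaks are disjoint when they have no common vertex.

**Theorem 2.3.**
1. *Consider the contours whose imaginary singular points are cusps. Their classes with a given splitting correspond bijectively to the $\Gamma$-orbits of admissible sets. The real weights are the numbers of vertices in the components of the subgraph. There are 14 classes with $\nu=0$, and Tables 1–3 list 515 more.*
2. *The remaining contours form 51 classes. Those with no real singular point form 11 classes with $2A_5+2A_2$ and 9 with $2A_8$. Those with two real cusps and $2A_5$ form 12 classes, and those with $3A_5$ form 19. They are described in Section 7.*

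The column "order" gives the order of the action of $\Gamma$ on the edges. The next columns count the orbits by real weights, for each class in the row. Totals include the generic class itself.

**Table 1.** $\nu=3$.

| splitting | $\Sigma$ | order | $21^4$ | $2^21^2$ | $31^3$ | $2^3$ | $321$ | $41^2$ | $3^2$ | $42$ | $51$ | $6$ | total |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $1_{-3}$ (+) | $(bbbbbb)$ | 12 |1|2|0|1|0|0|0|0|0|0|5|
| $1_3\langle1\rangle$ (−) | $(bbbbbb)$ | 6 |2|3|0|2|0|0|0|0|0|0|8|
| $1_3$ (−) | $K_{3,3}$ | 12 |2|4|0|3|0|0|0|0|0|0|10|
| $1\sqcup1_{-2}\langle1_1\rangle$ (+) | $bbLbb$ | 2 |3|4|1|1|1|1|0|0|0|0|12|
| $1_{-2}\langle1_1\rangle$ (+); $1_1\sqcup1_2\langle1\rangle$ (−) | $(Lbbbbb)$ | 2 |4|6|1|2|2|1|0|1|0|0|18|
| $1\sqcup1_{-1}\langle2_1\rangle$ (+) | $LbLbb$ | 1 |5|6|3|1|4|2|0|1|1|0|24|
| $1_{-1}\langle2_1\rangle$ (+, I) | $(LbbLbb)$ | 4 |2|4|1|1|2|1|1|1|0|0|14|
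| $1_{-1}\langle2_1\rangle$ (+, II); $2_1\sqcup1_1\langle1\rangle$ (−) | $(LbLbbb)$ | 2 |4|6|2|2|4|2|1|2|1|1|26|
| $1\sqcup1\langle3_1\rangle$ (+) | $LbLbL$ | 2 |3|4|2|1|3|2|1|1|1|1|20|
| $1\langle3_1\rangle$ (+); $3_1\sqcup1\langle1\rangle$ (−) | $(LbLbLb)$ | 6 |2|3|1|2|2|2|1|2|1|2|19|
| $1_2\sqcup1_1$ (−) | §5.3 | |5|10|1|5|3|2|0|3|0|0|30|
| $3_1$ (−, I) | §6 | |3|6|1|5|3|3|1|5|1|2|31|
| $3_1$ (−, II) | §6 | |3|6|1|6|3|3|1|6|1|3|34|
| $3_1\sqcup1$ (−) | §6 | |2|4|1|4|2|3|1|4|1|3|26|
| all 17 | | |51|83|19|42|37|27|9|31|9|15|340|

**Table 2.** $\nu=2$.

| splitting | $\Sigma$ | order | $21^2$ | $2^2$ | $31$ | $4$ | total |
|---|---|---|---|---|---|---|---|
| $1_{-2}\sqcup1$ (+); $1_2\langle2\rangle$ (−) | $bbb$ | 2 |2|1|0|0|4|
| $1_{-2}$ (+) | $(bbbb)$ | 8 |1|1|0|0|3|
| $1_2\langle1\rangle$ (−) | $(bbbb)$ | 2 |3|2|0|0|6|
| $1_2$ (−) | §5.1 | |2|2|0|0|5|
| $2\sqcup1_{-1}\langle1_1\rangle$ (+); $1\sqcup1_{-1}\langle1_1\rangle$ (+, II); $1_1\sqcup1_1\langle2\rangle$ (−) | $Lbb$ | 1 |3|1|1|0|6|
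| $1\sqcup1_{-1}\langle1_1\rangle$ (+, I) | $bLb$ | 2 |2|1|1|1|6|
| $1_{-1}\langle1_1\rangle$ (+); $1_1\sqcup1_1\langle1\rangle$ (−, I and II) | $(Lbbb)$ | 2 |3|2|1|1|8|
| $2\sqcup1\langle2_1\rangle$ (+) | $LbL$ | 1 |3|1|2|1|8|
| $1\sqcup1\langle2_1\rangle$ (+); $2_1\sqcup1\langle2\rangle$ (−) | $LbL$ | 2 |2|1|1|1|6|
| $1\langle2_1\rangle$ (+); $2_1\sqcup1\langle1\rangle$ (−) | $(LbLb)$ | 4 |2|2|1|2|8|
| $2_1$ (−) | §6 | |4|6|1|3|15|
| $2_1\sqcup1$ (−) | §6 | |3|4|1|3|12|
| all 19 | | |48|34|15|17|133|

**Table 3.** $\nu=1$.

| splitting | orbits of edges | total |
|---|---|---|
| $1_{-1}\sqcup2$ (+, I) | none | 1 |
| $1_{-1}\sqcup2$ (+, II); $1_{-1}\sqcup1$, $1_{-1}$ (+); $1_1\langle3\rangle$ (−); $1_1\langle2\rangle$ (−, I and II) | $b$ | 2 |
| $a\sqcup1\langle1_1\rangle$ for $a=1,2,3$, $1\langle1_1\sqcup1\rangle$ (+); $1_1\sqcup1\langle a\rangle$ for $a=2,3$ (−) | $L$ | 2 |
| $1_1\langle1\rangle$ (−) | $b,b$ | 3 |
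| $1\langle1_1\rangle$ (+); $1_1\sqcup1\langle1\rangle$ (−) | $L,b$ | 3 |
| $1_1$, $1_1\sqcup1$ (−) | $L,b,b$ | 4 |
| all 18 | 24 | 42 |

## 3. Deformation classes via periods

### 3.1. The lattices of a generic contour

Let $Y$ be the double plane branched along a generic contour, with the real structure $c$ whose real part lies over $\mathcal A_-$. The K3 lattice contains the polarization $h$ and the lattice $6A_2$ with basis $e_i',e_i''$. The element $\sum(e_i'-e_i'')$ is $c$-invariant and divisible by 3. Let $T$ be the orthogonal complement of $h$ and $6A_2$. It has rank 9. We use the following facts from [FK, §§4–8].

**(F1)** One has $\operatorname{discr}_2T=\langle-\frac12\rangle$. Each isometry of $T$ extends uniquely to an isometry of the K3 lattice preserving $h$ and $\{e_i',e_i''\}$.

**(F2)** Put $V_6=\{u\in T: u^2=-6,\ uT\subset3\mathbb Z\}$. For $u\in V_6$, the class of $u/3$ is one of thirty elements $b_{ij}=-b_{ji}$, indexed by pairs of cusps. Modulo 1, their products are one third of those of the roots of $A_5$, and $c$ permutes the indices. The $(-2)$-vectors orthogonal to $h$ and to a period, other than those in $T$ or $6A_2$, are the vectors projecting to some $u/3$ orthogonal to that period. Such a vector joins the $i$-th and $j$-th copies of $A_2$ into $A_5$.

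**(F3)** Generic classes correspond bijectively to the conjugacy classes of $c$, and also to the pairs of eigenlattices $T_\pm$. These are hyperbolic, 2- and 3-elementary, and determined by their ranks and discriminant forms.

**(F4)** One has $r:=\operatorname{rk}T_+=4+\chi(\mathcal A_-)$ and $\operatorname{discr}_3T_+=\langle\frac23\rangle+\nu\langle-\frac23\rangle$. The lattices $T_\pm$ are glued along a subgroup $\Delta\subset\operatorname{discr}_2T_+$. If there are $n>0$ ovals, $\Delta$ has rank $5-n$ and is even exactly in type I; it equals $\operatorname{discr}_2T_+$ for $o=+$ and has index 2 for $o=-$. If there are no ovals, $\Delta\cong\mathfrak u+\mathfrak v$.

For a 3-elementary lattice $N$ put $N^\sharp=(N^*\cap\frac13N)(3)$. This lattice has the same isometry group as $N$ and the complementary 3-rank. Set $\Lambda_\pm=T_\pm^\sharp$ and $\Lambda=\Lambda_+$.

Elements of $V_6$ become the $(-2)$-vectors of $T^\sharp$, which we call *short roots*. The $(-2)$-vectors of $T$ become the *long roots*, of square $-6$. For $o=-$ we have $\Delta=\eta^\perp$, where $\eta\in\operatorname{discr}_2\Lambda$ and $\mathfrak q(\eta)=\frac12$. The element $\eta$ is characteristic exactly in type I.

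We also use *Nikulin's criterion* [N, Theorem 1.14.2]. Let $N$ be even and indefinite, with all odd $p$-ranks at most $\operatorname{rk}N-2$. If $r_2=\operatorname{rk}N$, suppose that $\operatorname{discr}_2N$ splits off $\mathfrak u$ or $\mathfrak v$. Then $N$ is unique in its genus and $O(N)\to O(\operatorname{discr}N)$ is onto.

It follows that
$$O(\Lambda_\pm)\to O(\operatorname{discr}_2\Lambda_\pm)\ \text{ is onto.}\tag{1}$$
In rank at least 3, apply the criterion to whichever of $T_\pm,\Lambda_\pm$ has the smaller 3-rank. In rank 2 the only nontrivial cases are $U(2)$, $\langle2\rangle+\langle-6\rangle$ and their duals, where a reflection in a $(-4)$-vector suffices.

Let $O(T,c)$ be the centralizer of $c$. By (1), for $\nu\ge1$ its image in $O(\Lambda)$ is everything if $o=+$, and is the stabilizer of $\eta$ if $o=-$. Also by (1), we may take for $\eta$ any element with $\mathfrak q=\frac12$ that is characteristic or not, as the type requires.

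Fix a chamber $P$ of the group generated by the reflections in the roots of $\Lambda$. Let $\Gamma$ be the stabilizer of $P$ in the image of $O(T,c)$.

### 3.2. Periods of contours

We use the standard description of simple sextics and their families by periods; see [D], and [FK, §6] for the real case.

**Lemma 3.1.** *Let $x$ be a period orthogonal to no long root. The short roots orthogonal to $x$ form a system $\Phi=\sum A_{k_i-1}$, given by a partition of the six cusps into clusters of sizes $k_i$. The sextic with period $x$ is a contour with weights $k_i$.*

*Proof.* Suppose that distinct $u,u'\in V_6$ orthogonal to $x$ have the same class $b_{ij}$. Then $(u-u')/3\in T$ has negative even square at least $-24/9$. So it is a $(-2)$-vector, which is excluded. Hence, by (F2), $\Phi$ embeds isometrically in $A_5$, and the sextic has singularities $\sum A_{3k_i-1}$.

The class $h-\frac13\sum(2e_i'+e_i'')$ has square $-2$ and degree 2, so it is effective. On the singular double plane $y^2=F$ it gives a Weil divisor $Q$ with $3Q\sim3h$ and $Q\not\sim h$. If $\tau$ is the deck involution, $Q+\tau Q$ is the pull-back of a conic $p=0$.

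The divisor $3Q$ is cut out by some $q+\kappa y$. Here $\kappa\neq0$, since otherwise $Q=\tau Q$ and $Q\sim h$. Thus $q^2-\kappa^2F$ is a multiple of $p^3$, and Lemma 2.1(2) applies. ∎

**Proposition 3.2.** *Fix a generic class, and consider the contours with that splitting.*
1. *The classes whose imaginary singular points are cusps correspond bijectively to the $\Gamma$-orbits of negative definite sets of short simple roots of $P$.*
2. *The other classes correspond bijectively to the $O(T,c)$-orbits of $c$-invariant systems $\Phi$ as in Lemma 3.1 that have two conjugate clusters of size greater than 1, all other clusters being single cusps or pairs of real cusps.*

*Proof.* A splitting marks a contour, uniquely up to $O(T,c)$. The period of the contour is orthogonal to no long root, because $A_{3k-1}$ has no root orthogonal to $kA_2$. Each cluster consists of real cusps or is disjoint from its conjugate.

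Conversely, a real period with these properties gives a real contour by Lemma 3.1. By Lemma 2.2, nearby generic real periods give its splittings. So the classes are the components of the set of real periods with a given $\Phi$, taken modulo $O(T,c)$.

The real periods orthogonal to $\Phi$ form a product of two hyperbolic spaces. A further root cuts this product in codimension one only if it generates with $\Phi$ a $c$-invariant finite root system of rank $\operatorname{rk}\Phi+1$. Exactly one component of that system is not contained in $\Phi$. There are two possibilities.

- The component contains long roots. Then it is $A_1$ or $G_2$, and the wall is the mirror of a long root of $\Lambda_\pm$ orthogonal to $\Phi$.
- Two clusters merge. They are both real, or conjugate to each other.

In case (1), every wall is therefore the mirror of a root of $\Lambda_+$ or $\Lambda_-$. Up to codimension two, each component is the product of an open face of a chamber of $\Lambda_+$ and a chamber of $\Lambda_-$. All the reflections lie in $O(T,c)$, which gives (1).

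In case (2), merging clusters have equal size. The Weyl group element exchanging them, chosen to commute with $c$, acts as the reflection in the wall. So the stabilizer of $\Phi$ is transitive on the components. ∎

## 4. The graph of collisions

In Sections 4–6 we assume $\nu\ge1$.

### 4.1. A rational surface

Let $Z\subset P^4$ be the Galois closure of the projection of a generic contour:
$$z_1+z_2+z_3=0,\qquad z_1z_2+z_2z_3+z_3z_1=p,\qquad z_1z_2z_3=-q.$$
This is a K3 surface. The group $G=\mathbb Z/3$ acts on it symplectically, commutes with $c$, and has one fixed point over each cusp. The quotient is $Y$ [FK, §4.5].

The lattice $H^2(Z)^G$ has determinant $\pm3^6$ [GS]. It contains the pull-back of the dual of $(6A_2)^\perp$, which has the same rank and determinant. Hence $\Lambda=H^2(Z)^{G,c}$.

By the list in [FK], $\mathcal A_-$ has the following components.

- There are $\lambda\geq0$ discs with two cusps. Each carries an invariant sphere of $Z(\mathbb R)$.
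- There is at most one disc without cusps. It carries three permuted spheres, and occurs only in $1\langle1_1\sqcup1\rangle$ and in $\nu_1\sqcup1$.
- There is at most one further component $\Omega$. It carries a connected surface $C$, and $C/G$ has genus $\gamma=b_1(\Omega)$. The genus $g$ of $C$ satisfies $g-1=3\gamma-3+2(\nu-\lambda)$.

Choose the contour so that, for a real holomorphic form $\omega$, the class $\operatorname{Im}\omega$ is orthogonal to no nonzero vector of $T_-$. Rotate the complex structure with respect to the Ricci-flat metric in the hyperplane class, so that $\operatorname{Re}\omega$ becomes a Kähler form (see [DIK]).

On the new K3 surface $Z'$, the group $G$ is symplectic and $c$ is a holomorphic involution with fixed curve $Z(\mathbb R)$. Moreover $\operatorname{Pic}(Z')^G=\Lambda$. The quotient $W=Z'/c$ is a rational surface, and the branch curve $B$ is a smooth member of $|-2K_W|$.

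**Lemma 4.1.** *Up to the action of the reflection group, $P$ is the invariant part of the Kähler cone of $Z'$. Its simple roots are the invariant $(-2)$-curves and the sums of orbits of three disjoint $(-2)$-curves. Each of these curves is $c$-invariant.*

*Proof.* The invariant part of the cone is bounded by the sums of negative definite orbits of curves, and these sums are roots of $\Lambda$.

Conversely, every root is effective up to sign. For short roots this is Riemann–Roch. A long root is the pull-back of a $(-2)$-class on the K3 resolution of $Z'/G$. So the cone is a chamber.

The sum of a negative definite orbit lies in $\Lambda$ and is the only divisor in its class. Thus $c$ permutes the orbit. Since $c$ commutes with $G$, it preserves each curve. ∎

An invariant $(-2)$-curve contains two fixed points of $G$. Both are fixed by $c$, so they are real cusps. We define the *edges* of $\Sigma$ to be these curves.

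An edge is a *lips* if $c$ fixes it pointwise; these are the $\lambda$ invariant spheres. Otherwise it is a *beak*, and maps to a $(-1)$-curve of $W$ that meets $B$ only at its two ends. The group $\Gamma$ is induced by monodromy, so it preserves this distinction.

Lips are disjoint, and two beaks have even product. The product of a lips and a beak is their number of common ends. So the negative definite sets of edges are exactly the admissible sets, and their components are paths.

The class $R=[Z(\mathbb R)]$ has product $-2$ with a lips, $2$ with a beak, and $6$ with a long simple root not contained in $Z(\mathbb R)$.

### 4.2. Two restrictions

**Lemma 4.2.** *Suppose $\gamma\ge1$ and $\Sigma$ contains a cycle. Then $\gamma=1$, every component of $B-C$ is a lips, and $\Sigma$ is that cycle.*

*Proof.* The invariant sections of $K_W+C$ restrict isomorphically to the $\gamma$-dimensional space of invariant forms on $C$. Divide them by the square of the holomorphic form of $Z'$. This gives invariant sections of $-K_W$ vanishing on $B-C$.

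At a real cusp, $G$ acts on the tangent plane of $W$ by scalars. So the divisor $D$ of such a section has multiplicity at least 2 there. A beak has product 1 with $D$ and passes through two such points, so it lies in $D$. Thus $D$ contains all edges.

For a cycle $D_0$ of edges, $K_W+D_0$ is effective. Since $D-D_0=-(K_W+D_0)$ is effective too, $D=D_0$ for every section. ∎

**Lemma 4.3.** *If $g\ge2$, all simple roots orthogonal to $C$ are edges. Hence an isometry that fixes $C$ and permutes these edges preserves $P$.*

*Proof.* A long simple root orthogonal to $C$ would have total product 6 with the lips. Together with them it would span a lattice that is not negative definite. This contradicts $C^2>0$. ∎

### 4.3. Alternating cycles

Put
$$K_1=A_2(2)+A_1,\qquad K_3=A_5 .$$
Let $K_2$ be $A_2(2)+2A_1$ extended by $\frac12(\rho+\beta_1+\beta_2)$, where $\rho^2=-4$ and $\beta_1,\beta_2$ generate $2A_1$. The roots of $K_j$ form the system $A_{2j-1}$, and $|\det K_j|=3\cdot2^{4-j}$. The 2-discriminants of $K_1,K_2,K_3$ are $\mathfrak v+[0,1]$, $[2,0]$, $[1,0]$. In each case $O(K_j)$ is transitive on the elements with $\mathfrak q=\frac12$.

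**Lemma 4.4.** *Let $f$ be the class of a cycle in which lips and beaks alternate. Then $Z(\mathbb R)$ lies in two fibers of the pencil $|f|$. Take as the first fiber the cycle, or the longer one if both fibers are cycles of edges. Then $\Lambda=U(d)+K$ with $f\in U(d)$, as follows.*

| second fiber | $K$ | $d$ |
|---|---|---|
| no fixed points of $c$ | $K_\nu$ | 6 |
| the torus $C$ | $K_\nu$ | 3 |
| a cycle $(Lb)$ | $K_{\nu-1}+A_1$ | 3 |
| a hexagon containing the three permuted spheres | $K_\nu+\langle-6\rangle$ | 3 |
| $\tilde E_6$, with a lips at the center and the three spheres at the ends | $K_{\nu-1}+A_2$ | 3 |

*The stabilizer of $f$ in $\Gamma$ induces all type-preserving symmetries of the first cycle.*

*Proof.* The remaining components of $Z(\mathbb R)$ miss the cycle, so the whole fixed curve is vertical. Hence $c$ acts nontrivially on the base and has two invariant fibers.

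Suppose the second fiber contains a fixed rational curve. By Lemma 4.1 all its components are $c$-invariant. Fixed and non-fixed components alternate, and each non-fixed one meets the fixed curve twice. So the fiber is an even cycle or $\tilde E_6$. In the latter case $G$ permutes the three arms, since it has only two fixed points on the central curve. This gives the five cases.

Contract the images of these two fibers equivariantly to obtain a relatively minimal surface $W_0$. By (F4), its invariant Picard rank is 4. So the invariant part of $K_{W_0}^\perp/K_{W_0}=E_8$ has rank 2, and is $A_2$.

The lattice $\Lambda$ is generated by pull-backs from $W$ and invariant sums of fixed curves. Therefore $K=f^\perp/f$ is generated by $A_2(2)$ and the invariant classes in the two fibers. This gives the second column.

The divisibility $d$ of $f$ is found from $d^2|\det K|=2^{r_2}3^{r-\nu-1}$. A summand $U(d)$ with basis $e,f$ splits off, because the discriminant is elementary and its 2-part is odd.

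For $k\in2K^*$, consider the isometry
$$\tau_k:\quad f\mapsto f,\qquad x\mapsto x-(xk)f\ \ (x\in K),\qquad e\mapsto e+dk-\tfrac d2k^2f .$$
The isometries $\tau_k$ and $-1_K$ act trivially on $\operatorname{discr}_2\Lambda$. Composed with reflections in roots orthogonal to $f$, they give elements of $\Gamma$. These induce a rotation of the cycle by two steps and a reflection of the cycle. ∎

## 5. Classes with a component $\Omega$

### 5.1. No lips

Let $\lambda=0$. Then $B=C$, and $\Lambda=\Pi(2)$ with $\Pi=\operatorname{Pic}(W)^G$. By Lemma 4.1, $W$ is a del Pezzo surface. Its degree is $g-1=9-\nu-3m$, where $m=4-\gamma-\nu$. The beaks are its invariant lines.

For $1_{-1}\sqcup2$ of type I, the surface $W$ is a quadric and there are no edges. In the other cases we use that elements of order 3 in these Weyl groups are determined up to conjugacy by their rank. So $G$ permutes $m$ triples of exceptional classes, and $\Pi$ has an orthogonal basis $\ell,e_1,\dots,e_\nu,t_1,\dots,t_m$ with squares $1,-1,-3$.

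Any isometry fixing $K_W$ preserves $P$. For $o=-$, we view $\eta$ in $\Pi/2\Pi$; then $\Gamma$ preserves the *parity* $\eta\cdot\beta\bmod2$ of a beak $\beta$. The cases are as follows.

- **$(\nu,m)=(3,0)$.** The beaks form the hexagon $e_i$, $\ell-e_i-e_j$, with its group of order 12. For $o=-$ take $\eta=\ell$. Parities alternate, and the group $S_3$ remains.
- **$(3,1)$.** The three diagonals $2\ell-e_i-e_j-t_1$ are added. Here $o=-$. With $\eta=t_1$ the diagonals are the odd beaks, so $\Gamma$ acts as the group of the hexagon.
- **$(2,0)$.** The beaks form the path $e_1,\ \ell-e_1-e_2,\ e_2$. Its flip preserves $\eta=\ell$.
- **$(2,1)$.** The beak $2\ell-e_1-e_2-t_1$ closes the path to a square. The centralizer of $G$ in the Weyl group of type $D_5$ induces all eight symmetries. For $\eta=\ell$ exactly one side is odd, and only $e_1\leftrightarrow e_2$ remains.
- **$(2,2)$.** Here $o=-$ and $\Pi=\mathbb ZK_W+2A_2$. The beaks are $-K_W+\alpha$ for the twelve roots $\alpha$. Two are disjoint when the roots make an angle of $60^\circ$. One has $\eta\equiv K_W+\alpha_0+\alpha_0'$, with one root from each $A_2$, and the odd beaks correspond to $\pm\alpha_0,\pm\alpha_0'$. The stabilizer of this set gives two orbits of beaks and two orbits of disjoint pairs.
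- **$\nu=1$.** For $m\le1$ the only beak is $e_1$. For $m=2$ there is also its Geiser image. These two are equivalent for $o=+$, and have different parities for $\eta=\ell$.

### 5.2. Lips and $\gamma\geq1$

For $1\langle1_1\sqcup1\rangle$, Lemma 4.2 shows that the lips is the only edge. In the other classes $r=5-\gamma+\lambda$ and $r_2=5-\gamma-\lambda$. Comparing invariants, we get
$$\Lambda=U+K,\qquad K=(\lambda-1)A_2+(\nu-\lambda)A_1+m\langle-6\rangle,\qquad m=5-\gamma-\nu, \tag{2}$$
except in two classes of type I, where $\Lambda=U(2)+\lambda A_2$ and $\nu=\lambda+1$.

**The graph in case (2).** Let $e,f$ be the standard basis of $U$, and run Vinberg's algorithm [V] from $f$. The simple roots orthogonal to $f$ are:

- the short roots $\alpha,\ f-\alpha$ for each summand $A_1$;
- the long roots $t,\ 3f-t$ for each summand $\langle-6\rangle$;
- an affine system of type $G_2$ for each $A_2$, with two short roots of product 1.

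A vector $ne+n'f+k$ with $n>0$ has nonnegative products with these roots exactly when $k/n$ lies in an alcove inside the Voronoi cell of $K$. The only such root with $n=1$ is $s=e-f$. So each summand $A_1$ or $A_2$ attaches a tail of two edges to $s$, and we get a path through all $2\nu$ cusps. If $\gamma\ge2$, this path is $\Sigma$, by Lemma 4.2.

Let $\gamma=1$, so that $m=4-\nu$. The next candidates are long roots with $n=3$. They satisfy $|k^2|\le6(\lambda-1+m)\le18$, whereas a nonnegative product with $s$ requires $|k^2|\ge24$. So there are none.

Next come short roots with $n=2$. Choose a minimal vector in each summand of $K$, so that their sum $k$ has $k/2$ in the alcove. Then $2e+(m+1)f+k$ is a short root with product $m-1\geq0$ with $s$. It is therefore simple, and by Lemma 4.2 it closes the path to the cycle $\Sigma$.

It remains to label the edges. Edges with product 1 have different types. Both edges of an $A_1$-tail are beaks: a lips and a beak with product 2 have the same ends, whereas $s$ meets just one of the two. So $s$ is a lips if $\nu>\lambda$. If $\nu=\lambda$, every cusp lies on a lips. This gives the words in the tables.

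**The group in case (2).** We show that every symmetry of the word is induced by $\Gamma$, with one exception. For $o=-$, the element $\eta$ is either characteristic or may be taken to be $t_1/2$.

- For $bbLbb$, $(Lbbbbb)$ and $LbLbL$, exchange two equal summands of $K$.
- For alternating cycles, use Lemma 4.4.
- For $(LbLbbb)$, the six edges form a basis of $\Lambda$, so the flip is an isometry. It fixes $R$ and $C$, so Lemma 4.3 applies. The element with $\mathfrak q=\frac12$ is unique.
- For $(Lbbb)$, take the product of the reflections in $2e+2f-t_1-t_2$ and $t_1-t_2$. It fixes $C$, $s$ and $\eta$, and exchanges the two beaks next to $s$.
- For $LbL$ with $\gamma=2$, the curve $C$ misses the fixed points of $G$, so $C\Lambda\subset3\mathbb Z$. Since $C^2=6$, the map $x\mapsto-x+2(xC)C/C^2$ is integral. Composed with the longest element of the Weyl group of the path, it gives the flip.

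The exception is $LbL$ with $\gamma=3$. Here $\Lambda$ has rank 4, so the flip would have to be the map just described. But $C^2=12$, and $C\Lambda\not\subset6\mathbb Z$ because $\det\Lambda$ is odd and $C/2\notin\Lambda$. So the map is not integral.

**The lattices $U(2)+\lambda A_2$.** Here $o=+$. Run the algorithm from $e+f$. Each $A_2$ gives a short simple root orthogonal to $e+f$, followed by its two neighbors $e-\theta$ and $f-\theta$, where $\theta$ is the highest short root. This yields $bLb$ for $\lambda=1$ and $(LbbLbb)$ for $\lambda=2$, and Lemma 4.2 excludes further edges. All symmetries come from exchanging $e$ with $f$ and from exchanging the copies of $A_2$.

### 5.3. The class $1_2\sqcup1_1$

Formula (2) holds with $\gamma=0$, so $\Lambda=U+2A_1+2\langle-6\rangle$. As before, $s$ is the lips, and we take $\eta=t_1/2$. The products of $R$ with the simple roots give
$$C=3e+3f-\alpha_1-\alpha_2-t_1-t_2,\qquad C^2=2 .$$
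The space $\{C,s\}^\perp$ has the orthogonal basis
$$a_1=\alpha_1-\alpha_2,\quad a_2=2e+2f-t_1-t_2,\quad d_1=2C-\alpha_1-\alpha_2,\quad d_2=t_1-t_2,$$
with $a_i^2=-4$, $a_i\in2\Lambda^*$, $d_i^2=-12$, $d_i\in6\Lambda^*$.

A beak has products $(1,1)$ or $(2,0)$ with $(C,s)$. Its projection to $\{C,s\}^\perp$ is $\frac12(x_1a_1+x_2a_2+y_1d_1+y_2d_2)$ with integer coefficients, and $x_1^2+x_2^2+3y_1^2+3y_2^2$ equals 2 or 4, respectively. The solutions in $\Lambda$ are $C\pm a_i$ and
$$\tfrac12(C-s\pm a_1\pm a_2)\quad\text{(four bridges)},\qquad C+\tfrac12(\pm a_i\pm d_i)\quad\text{(eight loops)}.$$

The simple roots other than $s$ have positive product with $C$, at least 3 if they are long. So bridges are simple, and a root with products $(2,0)$ is either simple or the sum of $s$ and two disjoint bridges. These sums are the $C\pm a_i$. Hence the beaks are the bridges and the loops.

Computing products gives the following.

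- Two bridges are disjoint when exactly one sign differs.
- A bridge and a loop are disjoint when their signs at $a_i$ agree.
- Two loops are disjoint when they differ only in the sign at $a_i$.

By Lemma 4.3, $\Gamma$ contains the sign changes of $a_1$, of $d_1$, and of $a_2,d_2$ together. It also preserves the parity $\beta\cdot t_1/2$ of a loop $\beta$, and the only odd loops are $C\pm\frac12(a_2+d_2)$.

Under these three involutions the sets of disjoint beaks form 15 orbits:

| set | empty | bridge | two bridges | loop | loop and bridge | loop and two bridges | two loops |
|---|---|---|---|---|---|---|---|
| orbits | 1 | 1 | 2 | 3 | 3 | 3 | 2 |

The orbits are distinguished by the parities of the loops contained in the set or disjoint from it. Each set may be taken with or without the lips, giving 30 classes.

## 6. Classes without a component $\Omega$

Seven classes remain: $\nu_1$ and $\nu_1\sqcup1$ with $o=-$, where $3_1$ occurs in both types. All real cusps lie on lips. Call an admissible set *acyclic* if it stays admissible when all lips are added.

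### 6.1. Acyclic sets

**Proposition 6.1.** *In each of these classes, two admissible sets that contain all lips and have the same number of beaks are $\Gamma$-equivalent.*

*Proof.* The number of beaks determines the real weights, which are even. By Proposition 3.2, it suffices to connect the corresponding contours.

The form $\operatorname{Re}\omega$ is an area form on the real part, so all lips have shrunk to points. Thus $\mathcal A_-$ is a finite set, possibly together with one closed disc $O$.

*The conic.* Outside $O$, the form $q$ does not vanish where $p<0$. Since $q$ changes sign along a one-sided loop, $p$ has at most one negative square. Also $p\ne-l^2$, since otherwise $l$ would divide $q$.

With $j$ singular points, the stratum of pairs $(p,q)$ has dimension $10+j$. Pairs with $p$ of rank two depend on only $9+j$ parameters, so we can avoid them by a perturbation. Hence either $p=l^2$, or $\{p<0\}$ is an open disc. The first case requires $\nu=3$ and no $O$.

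*Connected families.* For $p=l^2$, the conditions are that $q|_{l=0}$ has real roots of given multiplicities and that $q$ is smooth at them. Such cubics form a connected family up to linear changes of coordinates.

In the second case put $\psi=q/\sqrt{-4p^3/27}$ on the open disc. Changing the sign of $q$, we may assume $\psi>1$ outside $O$. On the boundary circle, $q$ is nonnegative and has zeros of prescribed orders, at which its inward derivative is positive. The remaining conditions are:

- $\psi>1$ everywhere, if $O$ is absent;
- $\psi>-1$ everywhere and $\psi(x_0)<1$ at a chosen point $x_0$, if $O$ is present.

For fixed positions of the zeros and of $x_0$, these conditions are convex in $q$. They can be met: add to $q$ a large multiple of $-pl$, with $l>0$ on the closed disc, and then scale down if $O$ is present. The possible positions form a connected space, so both families are connected.

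*Removing singular members.* Multiple imaginary zeros of $q$ on the conic occur in codimension 2. Up to rescaling, each family is open in the direction of the surfaces $z^3+pz+q+p\,a=0$, with $a$ a linear form in four variables. These are hyperplane sections of the threefold $z^3+pz+q+pt=0$.

By biduality, outside codimension 2 a member singular off $p=0$ has a single node, which is then real. Crossing such a wall changes $\chi(X(\mathbb R))$. But no real node is possible when $O$ is absent. When $O$ is present, two sheets close up over $\{\psi\le1\}$, so every nonsingular member has $X(\mathbb R)=\mathbb RP^2\sqcup S^2$. Hence there are no walls, and each family gives one class.

*The two types of $3_1$.* Here there are two families, $p=l^2$ and the disc. Within either family, weights $42$ and $6$ deform to weights $2^3$. Each of the two generic classes has a face of weights $2^3$, given by its three lips. So the two families belong to different generic classes. ∎

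We show below that each of the seven classes has an alternating cycle through all lips. By Proposition 6.1 and Lemma 4.4, the acyclic orbits are then the orbits of the symmetry group of that cycle on the subsets that omit a beak. There are 16, 6 and 2 of them for $\nu=3,2,1$.

### 6.2. Sets that complete a cycle

If an admissible set is not acyclic, its beaks and the lips contain an alternating cycle. Its other edges are disjoint from that cycle or belong to it. So the set lies in the fibers of a unique pencil $|f|$ as in Lemma 4.4.

All the rows of that lemma that are compatible with $Z(\mathbb R)$ occur. Indeed, $U(d)+K$ has the invariants of $\Lambda$, and the short roots of $K$ give a cycle of edges. A cycle of length at least 4 alternates, since beaks have even products. A cycle of length 2 alternates because $3$ divides $f\cdot R$, whereas two beaks would give $f\cdot R=4$.

For a given row, the $\Gamma$-orbits of $f$ correspond to the orbits of the stabilizer of $f$ in $O(\Lambda)$ on the possible $\eta$.

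**Case $d=3$.** Here $\eta\in\operatorname{discr}_2K$, and the stabilizer acts through $O(K)$.

- For $K_\nu+\langle-6\rangle$ there are two orbits, according to the summand containing $\eta$.
- For $K_{\nu-1}+A_2$ there is one orbit.
- For $K_2+A_1$ there is one characteristic orbit and one non-characteristic orbit.
- For $K_1+A_1$ there is one orbit. Here $\eta$ involves exactly one of the two summands $A_1$, so $\Gamma$ does not exchange the two cycles.

**Case $d=6$.** Write $\eta=\varepsilon e/2+\varepsilon'f/2+x$ with $x\in\operatorname{discr}_2K_\nu$. The number $\varepsilon$ is invariant. The isometry $\tau_k$ is now also integral for $k\in K^*\cap\frac12K$ with $k^2\in\mathbb Z$.

If $\varepsilon=1$, these isometries change $x$ arbitrarily among the possible values, and $\mathfrak q(\eta)$ determines $\varepsilon'$. So there is one orbit, and it is non-characteristic.

If $\varepsilon=0$, then $x$ is unique up to $O(K_\nu)$. For $\nu\le2$, some $\tau_k$ changes $\varepsilon'$, giving one non-characteristic orbit. For $\nu=3$ there are two orbits, of which one is characteristic.

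**Counting.** In each pencil we count the admissible sets containing all beaks of some cycle, modulo the symmetries given by Lemma 4.4.

- A cycle through all lips contributes $\nu$ orbits.
- The lattices $K_2+A_1$ and $K_1+A_1$ contribute 12 and 5.
- The lattices $K_2+A_2$ and $K_1+A_2$ contribute 4 and 2.

Adding the acyclic orbits, we obtain:

| class | orbits | class | orbits |
|---|---|---|---|
| $3_1$, I | $16+3+12=31$ | $2_1$ | $6+2\cdot2+5=15$ |
| $3_1$, II | $16+2\cdot3+12=34$ | $2_1\sqcup1$ | $6+2\cdot2+2=12$ |
| $3_1\sqcup1$ | $16+2\cdot3+4=26$ | $1_1$ and $1_1\sqcup1$ | $2+2=4$ each |

## 7. Collisions of imaginary cusps

Now $\nu\le1$, and there are two conjugate singular points of weight 2 or 3.

### 7.1. Vectors of square $-4$

**Lemma 7.1.** *Let $N=\Lambda_\pm$, and let $x\in\operatorname{discr}_2N$ have $\mathfrak q(x)=1$. The vectors $w\in N$ with $w^2=-4$ and $w/2\in x$ form one orbit of the group of isometries acting trivially on $\operatorname{discr}_2N$. The only exception is a characteristic $x$ for $N=\langle2\rangle+A_1+2\langle-6\rangle$, where no such vector exists.*

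*Proof of existence.* By (F3) and (1), the question is local. The unimodular part of $N\otimes\mathbb Z_3$ has rank at least 2 or is $\langle2\rangle$, so it represents $-4$.

If $r_2<\operatorname{rk}N$, an even unimodular plane in $N\otimes\mathbb Z_2$ allows us to correct the square of a representative. Otherwise $N=\Pi(2)$, and we need a vector of square $-2$ in a given class of $\Pi/2\Pi$. Since $(y+2z)^2=y^2+4(yz+z^2)$, it exists 2-adically unless the class is characteristic.

A characteristic vector of a diagonal form with odd entries has square congruent to the trace modulo 8. The relevant forms are $(1,-3)$, $(3,-3,-1,-1)$ and $(1,-1,-3,-3)$, and only the last fails.

*Proof of uniqueness.* The form $\operatorname{discr}_2w^\perp$, on the group $(\mathbb Z/2)^{r_2-2}\times\mathbb Z/4$, is determined canonically by $x$. So it suffices that Nikulin's criterion applies to $w^\perp$ or to $(w^\perp)^\sharp$. It does, except when $N=\Pi(2)$ and either $\operatorname{rk}\Pi\le3$, or $\Pi$ is odd of rank 4 and $x$ is not characteristic.

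In these cases, the complement of $w$ in $\Pi$, with any common factor removed, has rank 1, or is binary with $|\det|\le6$, or is ternary with $|\det|\le54$. It is unique in its genus, since otherwise $|\det|$ would be at least 17 or 128, respectively [CS, Ch. 15, §9].

Thus the vectors $w$ form one orbit of $O(N)$. It remains to realize the stabilizer of $x$ in $O(\operatorname{discr}_2N)$ by isometries preserving $\pm w$. In rank at most 3 this stabilizer is generated by the reflection in $w$. In rank 4 it is generated by the reflections in $w$ and $w'$:

| $\Pi$ | $w$ | $w'$ |
|---|---|---|
| $(1,-1,-3,-3)$ | $(1,0,1,0)$ | $(3,3,1,1)$ |
| $(3,-3,-1,-1)$ | $(0,0,1,-1)$ | $(1,1,1,1)$ |
| $(1,-3,-3,-3)$ | $(1,1,0,0)$ | $(0,0,1,1)$ |
| $(3,-1,-1,-1)$ | $(0,0,1,-1)$ | $(1,1,0,0)$ |

∎

### 7.2. Two conjugate points $A_5$

Such a pair is given by a short root $u\in T^\sharp$ with $u\cdot cu=0$. Equivalently, it is given by $(-4)$-vectors $w_\pm=u\pm cu\in\Lambda_\pm$ whose halves represent the same element $x\in\Delta$.

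Suppose the other two singular points are cusps. By Proposition 3.2(2), (1) and Lemma 7.1, the classes correspond to the $O(\Delta)$-orbits of elements $x$ with $\mathfrak q(x)=1$. The exception in the lemma removes one orbit, for the class $1_{-1}$.

The form $\Delta$ is found from (F4) and the Brown invariant of $\operatorname{discr}_2\Lambda$, which is $r-2\nu$. For $\nu=0$, it has rank at most 1 in the classes $4$, $1\langle3\rangle$ and $1\langle4\rangle$. In the other eleven classes it is one of
$$[2,0],\quad[3,0],\quad[0,3],\quad[4,0],\quad\mathfrak v,\quad\mathfrak u+\mathfrak v .$$
Each of these has one orbit of $x$. This gives 11 classes.

If there is also a real point $A_5$, then $\nu=1$ and we add a short root $\beta\in\Lambda$ orthogonal to $w_+$. There are two possibilities.

- The root $\beta$ is odd, that is, $\beta\Lambda=\mathbb Z$. This occurs exactly when $r>r_2$.
- The vector $\beta/2$ represents an element $y\in\operatorname{discr}_2\Lambda$ with $\mathfrak q(y)=-\frac12$, and then $x\perp y$. Every such $y$ occurs, by the local argument of Lemma 7.1.

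The lattice $\beta^\perp$ is the lattice $\Lambda$ of a class with $\nu=0$, obtained by composing $c$ with the reflection in $\beta$. Apply (F3), (1) and Lemma 7.1 to it. The classes then correspond to the $O(\Delta)$-orbits of $x$ when $\beta$ is odd, and of the orthogonal pairs $(y,x)$ otherwise. For $o=-$, either $y\in\Delta$, or $y=\eta+x'$ with $\mathfrak q(x')=1$.

Table 4 lists all classes with $\nu=1$ in which some $x$ exists. The two numbers count the classes with two real cusps and with a real $A_5$.

**Table 4.**

| $\Delta$ | $o=+$ | classes | $o=-$ | classes |
|---|---|---|---|---|
| $\mathfrak u$ | $1_{-1}\sqcup2$, I | 1, 0 | $1_1\langle2\rangle$, I | 1, 1 |
| $\mathfrak v$ | $1\langle1_1\sqcup1\rangle$ | 1, 1 | | |
| $[2,0]$ | $1\sqcup1\langle1_1\rangle$ | 1, 1 | $1_1\sqcup1\langle1\rangle$ | 1, 2 |
| $[2,1]$ | $1_{-1}\sqcup1$ | 1, 1 | $1_1\langle1\rangle$ | 1, 2 |
| $[3,0]$ | $1\langle1_1\rangle$ | 1, 2 | $1_1\sqcup1$ | 1, 3 |
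| $[3,1]$ | $1_{-1}$ | 1, 1 | $1_1$ | 2, 5 |

The totals are 12 and 19.

### 7.3. Two conjugate points $A_8$

These sextics have no real singular points, so they are classified by their real homological types [DI]. The index 3 extension of $2A_8$ has cyclic discriminant $\langle\frac29\rangle$. By Nikulin's criterion, its orthogonal complement in $h^\perp$ is $2U+\langle-18\rangle$.

The two lifts of the real structure exchange the copies of $A_8$ and act on $\mathbb Z/9$ by opposite signs. Every isometry of the complement acts on $\mathbb Z/9$ by $\pm1$, and so extends to the K3 lattice. Therefore we must count the conjugacy classes of involutions of $2U+\langle-18\rangle$ with hyperbolic eigenlattices $T_1,T_2$, where $T_2$ carries $\mathbb Z/9$.

The lattice $T_1$ is 2-elementary. The lattice $T_2$ cannot have rank 1, since $\langle18\rangle$ has the wrong form on $\mathbb Z/9$. The 2-discriminants of $T_1$ and $T_2(-1)$ differ by one summand of order 2. This leaves the following possibilities, where $F_k$ has Gram matrix $\left(\begin{smallmatrix}0&3\\3&2k\end{smallmatrix}\right)$.

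| $T_1$ | $T_2$ |
|---|---|
| $\langle2\rangle$ | $U+A_1+\langle-18\rangle$ |
| $U$ | $U+\langle-18\rangle$ |
| $U(2)$ | $U(2)+\langle-18\rangle$ |
| $\langle2\rangle+A_1$ | $\langle2\rangle+A_1+\langle-18\rangle$ or $U+\langle-18\rangle$ |
| $U+A_1$ | $\langle2\rangle+\langle-18\rangle$ or $F_1$ |
| $\langle2\rangle+2A_1$ | $\langle2\rangle+\langle-18\rangle$ or $F_2(2)$ |

Each lattice is unique in its genus, by Nikulin's criterion or, for the binary ones after rescaling, by the determinant bound quoted above. In each pair, the lattice with the larger 2-discriminant induces all its automorphisms, so the gluing is unique. This gives 9 classes.

## 8. Proof of the main theorems and concluding remarks

### 8.1. Proof of Theorems 2.3 and 1.1

Proposition 3.2(1) and Section 4.1 give the bijection in Theorem 2.3(1). Sections 5 and 6 determine the orbits for all 54 generic classes with real cusps. Sorting them by the sizes of their components gives Tables 1–3. With the 14 classes having $\nu=0$, we get
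$$14+42+133+340=529$$
classes. Section 7 gives the other $11+9+12+19=51$.

Theorem 1.1 follows by adding the imaginary weights to the real ones. For example, $2A_5+2A_2$ has $83+34+11+12=140$ classes, and $3A_5$ has $42+19=61$. ∎

### 8.2. Walls between generic classes

The 123 classes with singularities $A_5+4A_2$ are the walls along which two cusps merge while the surface stays nonsingular. Thus the tables also list, for each generic class, all its lips and beak transitions up to deformation.

### 8.3. Mirror images

As in [FK], the objects classified are plane curves, or equivalently pairs $(X,\xi)$ up to projective transformations. We do not decide which pairs can be deformed into their mirror images in $\mathbb RP^3$.
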